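\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\CM}{\overline{M}}
\newcommand{\Hyp}{\overline{\mathcal{H}yp}}

\begin{document}

\title[Extremality of Weierstrass loci in genus two]{A short proof of the extremality\\ of Weierstrass loci in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Tarasca proved that, for $1\leq n\leq 6$, the closure of the locus of genus-two curves with $n$ marked Weierstrass points has a rigid and extremal class. We give a short proof which does not require knowing any of these classes. The main case, that of two points, is settled by intersecting with one product of three divisor classes, and comes down to the inequality $15<16$ between two intersection numbers on the moduli space of six-pointed rational curves.
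\end{abstract}

\maketitle

A smooth curve of genus two has six Weierstrass points, the fixed points of its hyperelliptic involution. Marking $n$ of them and taking the closure, one obtains an irreducible threefold $\Hyp_{2,n}$ in the $(n+3)$-dimensional moduli space $\BM_{2,n}$ of stable pointed curves.

The class of a subvariety is \emph{rigid} if every effective cycle representing a positive multiple of it is supported on that subvariety. It is \emph{extremal} if, whenever it is written as a sum of two effective classes, both are proportional to it. The purpose of this note is to give a simpler proof of the main theorem of \cite{CT}.

\begin{thm}[Chen--Tarasca]
\label{main}
Let $1\leq n\leq 6$. The class $[\Hyp_{2,n}]$ is rigid, and spans an extremal ray of the cone of effective codimension-$n$ classes on $\BM_{2,n}$.
\end{thm}

The case $n=1$ goes back to \cite{Rulla}. In \cite{CT}, the case $n=2$ rests on the computation of $[\Hyp_{2,2}]$ in \cite{Tarasca}. This class is rewritten in terms of eight decorated boundary strata, the threefolds contracted by both forgetful maps are shown to have classes in the cone spanned by seven of these, and a negative coefficient gives the conclusion. The cases $n\geq 3$ follow by an induction along forgetful maps, which uses that the tautological group $R^n(\MM^{rt}_{2,n})$ is one-dimensional and that the even cohomology of $\BM_{2,n}$ is tautological in this range. Blankers (\cite{Blankers}) extends the theorem to allow conjugate pairs and free points. His induction avoids these results on tautological classes, but he quotes the case $n=2$ from \cite{CT}.

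We obtain rigidity and extremality together, in the following form.

\begin{thm}
\label{unique}
Let $1\leq n\leq 6$, and let $Z$ be an effective three-dimensional cycle on $\BM_{2,n}$ with real coefficients. If every product of three divisor classes has the same degree on $Z$ as on $\Hyp_{2,n}$, then $Z=\Hyp_{2,n}$ as cycles.
\end{thm}

This implies Theorem \ref{main}, whether classes are taken modulo rational, homological, or numerical equivalence. Rigidity follows by rescaling. If $[\Hyp_{2,n}]=[E_1]+[E_2]$ with $E_1,E_2$ effective, then $E_1+E_2=\Hyp_{2,n}$ as cycles, so $E_1$ and $E_2$ are multiples of $\Hyp_{2,n}$.

The idea of locating the components of $Z$ by pushing forward along forgetful maps is taken from \cite{CT}; it is developed further in \cite{Blankers} and \cite{Mullane}, where intersection numbers serve to rule out unwanted components. For a different use of nef divisors in extremality questions, see \cite{Choi}. What is new here is the treatment of the case $n=2$. We exhibit a product $\tau$ of three divisor classes on $\BM_{2,2}$ which is non-negative on contracted threefolds, by a degree count on the fibers of the universal curve. It replaces both the formula for $[\Hyp_{2,2}]$ and the description of the contracted threefolds. Beyond the basic geometry of $\BM_{g,n}$, the proof uses only admissible double covers, the nefness of cotangent classes, and their intersection numbers in genus zero.

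\vskip4pt

\noindent {\bf Structure of the paper.} In \S \ref{covers} we parametrize the loci $\Hyp_{2,n}$ by six-pointed rational curves and compute three intersection numbers. In \S \ref{reduction} we reduce the cases $n\geq 3$ of Theorem \ref{unique} to the case $n=2$. The cases $n=1$ and $n=2$ are proved in \S \ref{onetwo}.

\vskip4pt

\noindent {\bf Notation.} The ground field is algebraically closed of characteristic $0$. We regard cycles as cycles with real coefficients on the projective coarse spaces $\CM_{g,n}$, and divisor classes on the stacks $\BM_{g,n}$ as $\mathbb{Q}$-Cartier classes on $\CM_{g,n}$. Using stack fundamental classes instead would rescale each subvariety by a positive number, which does not affect the theorems.

For three-dimensional cycles, $Z\equiv Z'$ means that every product of three divisor classes has the same degree on $Z$ and on $Z'$. By the projection formula, push-forward preserves this relation. An effective cycle $Z\equiv 0$ is zero, as one sees from the cube of an ample class.

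For $I\subseteq\{1,\dots,n\}$, the map $\rho_I\colon \CM_{2,n}\rightarrow \CM_{2,|I|}$ retains only the points marked by $I$. We abbreviate to $\rho_i$ and $\rho_{ij}$, and set $\pi:=\rho_\emptyset$. We write $\omega$ for the cotangent class on $\CM_{2,1}$, and $\omega_i:=\rho_i^*\omega$. The symbols $\psi_1,\dots,\psi_6$ are reserved for the cotangent classes on $\CM_{0,6}$. Let $\sigma\colon \CM_{2,1}\rightarrow\CM_{2,2}$ be the map which attaches a two-pointed rational tail at the marked point. Its image is a boundary divisor $\Delta$, whose class on the stack we denote by $\delta$. One has
\begin{equation}
\label{sigma}
\rho_1\circ\sigma=\rho_2\circ\sigma={\rm id}, \qquad \sigma^*\delta=-\omega.
\end{equation}

\section{On double covers and cotangent classes}
\label{covers}

We recall the following facts from \cite[\S 4]{HM} and \cite[\S 2]{AL}. A stable rational curve $(T,b_1,\dots,b_6)$ has a unique admissible double cover $C\rightarrow T$ branched at the points $b_i$ and possibly at nodes. The curve $C$ has genus two and is semistable, that is, each smooth rational component contains at least two nodes (\cite[Lemma 2.3]{AL}). Let $w_i\in C$ be the point over $b_i$. Stabilizing $(C,w_1,\dots,w_n)$ defines morphisms
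\[
h_n\colon \CM_{0,6}\rightarrow \CM_{2,n}, \qquad 0\leq n\leq 6,
\]
and $h_0$ identifies $\CM_2$ with $\CM_{0,6}/S_6$ (\cite[Corollary 2.5]{AL}). In particular $h_n$ is finite, and the cycle
\[
H_n:=(h_n)_*[\CM_{0,6}]
\]
is a positive multiple of $\Hyp_{2,n}$, where $\Hyp_{2,0}=\CM_2$. Thus Theorem \ref{unique} says that \emph{an effective cycle $Z\equiv H_n$ is equal to $H_n$}. Since $\rho_I\circ h_n$ and $h_{|I|}$ differ by a permutation of the points $b_i$, we have
\begin{equation}
\label{push}
(\rho_I)_*H_n=H_{|I|}.
\end{equation}

Cotangent classes on moduli spaces of stable pointed curves are nef (see \cite[Theorem 0.4]{Keel}). Hence $\omega$ is nef, and the $S_6$-invariant class $2(\psi_1+\cdots+\psi_6)$ descends to a nef class $\alpha$ on $\CM_2$:
\[
h_0^*\,\alpha=2(\psi_1+\cdots+\psi_6).
\]
We also write $\alpha$ for its pull-back to $\CM_{2,n}$.

\begin{lem}
\label{numbers}
The locus $\Hyp_{2,2}$ is disjoint from $\Delta$, and
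\[
\omega^3\cdot H_1=\frac18, \qquad \omega^2\alpha\cdot H_1=8, \qquad \omega_1\omega_2\alpha\cdot H_2=15.
\]
\end{lem}

\begin{proof}
Mark any subset of the points $w_i$ on an admissible cover $C$. As $C$ is semistable, stabilization only contracts chains of unmarked rational components to nodes. It creates no rational tail, whence the first assertion, and it is an isomorphism near the marked points. Therefore $h_n^*\omega_i$ is the class of the cotangent line of $C$ at $w_i$. The square of this line is the cotangent line of $T$ at $b_i$, so $h_n^*\omega_i=\psi_i/2$.

On $\CM_{0,6}$, a monomial $\psi_1^{a_1}\cdots\psi_6^{a_6}$ with $\sum a_i=3$ has degree $3!/(a_1!\cdots a_6!)$ (\cite{Witten}). That is, $\psi_i^3=1$, $\psi_i^2\psi_j=3$, and $\psi_i\psi_j\psi_k=6$ for distinct $i,j,k$. The three numbers in the statement are thus
\[
\frac18\,\psi_1^3=\frac18,\qquad
\frac12\,\psi_1^2\sum_{k=1}^6\psi_k=\frac{1+5\cdot 3}{2}=8,\qquad
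\frac12\,\psi_1\psi_2\sum_{k=1}^6\psi_k=\frac{2\cdot 3+4\cdot 6}{2}=15.\qedhere
\]
\end{proof}

\section{A reduction to two marked points}
\label{reduction}

The following is a form of the recursive argument of \cite[\S 3]{CT} and \cite{Blankers}, in which all points but two are forgotten at once.

\begin{prop}
\label{red}
If Theorem \ref{unique} holds for $n=2$, then it holds for $3\leq n\leq 6$.
\end{prop}

\begin{proof}
Let $Z\equiv H_n$ be effective. By \eqref{push} and the hypothesis, $(\rho_{ij})_*Z=H_2$ for all $i<j$.

Let $X$ be a component of $Z$ dominating $\CM_2$. Each $\rho_{ij}(X)$ is a threefold, so it is a component of $(\rho_{ij})_*Z$, and equals $\Hyp_{2,2}$. A general element of $X$ is a smooth curve of genus two, possibly with trees of rational curves attached. Such a tree would carry two markings $i,j$, and then $\rho_{ij}(X)$ would meet $\Delta$, contrary to Lemma \ref{numbers}. So the general element of $X$ is smooth, and all its marked points are Weierstrass points. Hence $X=\Hyp_{2,n}$.

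We can therefore write $Z=aH_n+V$, with $V$ effective and $\pi_*V=0$. Applying $\pi_*$ gives $aH_0\equiv H_0$, so $a=1$. Then $V\equiv 0$, and $V=0$.
\end{proof}

\section{Loci of one and two Weierstrass points}
\label{onetwo}

Recall that $\BM_{2,1}\rightarrow\BM_2$ is the universal curve, and that $\omega$ is the class of its relative dualizing sheaf. Let $N\subset \BM_{2,1}$ be the locus of nodes of the fibers. Equivalently, $[C,p]\in N$ if and only if $p$ lies on a smooth rational component containing exactly two nodes. Thus $N$ is covered by the gluing maps from $\BM_{0,3}\times\BM_{1,2}$ and $\BM_{0,3}\times\BM_{1,1}\times\BM_{1,1}$, with $p$ on the first factor. Since $\BM_{0,3}$ is a point,
\begin{equation}
\label{trivial}
\omega|_N \mbox{ is numerically trivial.}
\end{equation}

\subsection{The case \texorpdfstring{$n=1$}{n=1}}

We include this known case to keep the proof self-contained. The argument is the usual one for a divisor with negative normal bundle (compare \cite[Lemma 4.1]{CC} and its use in \cite{Blankers}), with the class $\omega^2$ in place of a moving curve. Set $W:=\Hyp_{2,1}$, and let $[W]$ be its divisor class on the stack.

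\begin{lem}
\label{negative}
One has $[W]\,\omega^2\cdot H_1<0$.
\end{lem}

\begin{proof}
The hyperelliptic involution extends to the universal curve over the smooth stack $\BM_2$, because automorphism schemes of stable curves are finite over the base (\cite[Theorem 1.11]{DM}). The family $\BM_{2,1}\setminus N\rightarrow\BM_2$ is smooth, so the fixed locus of the involution on it is smooth over $\BM_2$ as well. Over $\MM_2$, this fixed locus consists of the Weierstrass points. Hence it coincides with $W\setminus N$, and is \'etale over $\BM_2$.

It follows that the conormal bundle of $W\setminus N$ is the relative cotangent bundle. So $([W]+\omega)\cdot H_1$ is represented by a cycle supported on $N$. From \eqref{trivial} and Lemma \ref{numbers} we get $[W]\,\omega^2\cdot H_1=-\omega^3\cdot H_1=-1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique} for $n=1$]
Let $Z\equiv H_1$ be effective. Write $Z=aH_1+V$, where $V$ is effective and does not have $W$ as a component. Then $V\equiv(1-a)H_1$, and the cube of an ample class shows that $a\leq 1$. Since $V$ meets $W$ properly and $\omega$ is nef,
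\[
0\leq [W]\,\omega^2\cdot V=(1-a)\,[W]\,\omega^2\cdot H_1.
\]
Lemma \ref{negative} forces $a=1$. Then $V\equiv 0$, and $V=0$.
\end{proof}

\subsection{The case \texorpdfstring{$n=2$}{n=2}}

On $\CM_{2,2}$, consider the class
\[
\tau:=(\omega_2-\delta)\,\omega_1\,\alpha.
\]
By Lemma \ref{numbers} and \eqref{sigma}, we have
\begin{equation}
\label{1516}
\tau\cdot H_2=\omega_1\omega_2\alpha\cdot H_2=15, \qquad\qquad \tau\cdot\sigma_*H_1=2\,\omega^2\alpha\cdot H_1=16.
\end{equation}

\begin{lem}
\label{contracted}
If $X\subset\CM_{2,2}$ is an irreducible threefold with $\dim\rho_1(X)<3$, then $\tau\cdot X\geq 0$.
\end{lem}

\begin{proof}
The fibers of $\rho_1$ are curves, so $S:=\rho_1(X)$ is a surface. By the projection formula,
\[
\tau\cdot X=d\,(\omega\alpha\cdot S),
\]
where $d$ is the degree of $\omega_2-\delta$ on a general fiber of $X\rightarrow S$. If $S\subseteq N$, then $\omega\alpha\cdot S=0$ by \eqref{trivial}, and we are done.

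Suppose that $S\not\subseteq N$. Since $\omega$ and $\alpha$ are nef, it suffices to show that $d\geq 0$. For a general $[C,p]\in S$, the curve $C$ is stable without its marked point. The fiber of $\rho_1$ over $[C,p]$ is the quotient of $C$ by the finite group ${\rm Aut}(C,p)$, and $\omega_2-\delta$ pulls back to $K_C-p$ on $C$. By stability, the canonical class $K_C$ has degree at least one on every component of $C$. Hence $K_C-p$ has non-negative degree on every component, and $d\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique} for $n=2$]
Let $Z\equiv H_2$ be effective. By \eqref{push} and the case $n=1$,
\[
(\rho_1)_*Z=(\rho_2)_*Z=H_1.
\]
We first sort the components of $Z$ as in \cite[\S 4.2]{CT}. Let $X$ be a component with $\dim\rho_1(X)=3$. Then $\rho_1(X)=W$, so $X$ dominates $\CM_2$. Hence $\rho_2(X)$ is a threefold too, and equals $W$. A general element of $X$ is therefore given by a smooth curve with an ordered pair of Weierstrass points. If the two points are distinct, then $X=\Hyp_{2,2}$; if they coincide, then $X=\sigma(W)$. Consequently
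\[
Z=aH_2+b\,\sigma_*H_1+V,
\]
where $a,b\geq 0$, the cycle $V$ is effective, and Lemma \ref{contracted} applies to each component of $V$.

Pushing forward by $\rho_1$ gives $a+b=1$. Intersecting with $\tau$ and using \eqref{1516}, we obtain
\[
15=\tau\cdot Z=15a+16b+\tau\cdot V\geq 15+b.
\]
Hence $b=0$ and $a=1$. Then $V\equiv 0$, and $V=0$.
\end{proof}

\noindent Together with Proposition \ref{red}, this proves Theorem \ref{unique}, and hence Theorem \ref{main}, for all $1\leq n\leq 6$.

\end{document}
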